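\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\zc}{z_{\mathrm{c}}}
\newcommand{\zd}{z_{\mathrm{d}}}

\begin{document}

\title[Weak-local and 2-local derivations into bimodules]{Weak-local and 2-local derivations from C$^*$-algebras into Banach bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every 2-local derivation from a C$^*$-algebra $A$ into a Banach $A$-bimodule is a derivation, even if the two values are only approximated in norm by the values of a derivation. We also show that every weak-local derivation from $A$ into a Banach $A$-bimodule is continuous and is a derivation. For weak-2-local derivations the corresponding statement can fail: it holds for all Banach $A$-bimodules if and only if the character space of $A$ is scattered. Parallel results are obtained for von Neumann algebras and dual normal bimodules. In particular, every weak$^*$-2-local derivation on a von Neumann algebra, of any type, is a derivation.
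\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Let $A$ be a C$^*$-algebra and let $X$ be a Banach $A$-bimodule. We write $\Der(A,X)$ for the space of derivations, that is, of linear maps $D:A\to X$ with $D(ab)=D(a)b+aD(b)$ for $a,b\in A$. All of them are bounded, by a theorem of J.R. Ringrose \cite{Ri}. A linear map which agrees at each point with some derivation is a \emph{local derivation}. A map, not assumed to be linear, which agrees at each pair of points with some derivation is a \emph{2-local derivation} \cite{Se}. Both conditions can be weakened by testing against functionals.

\begin{definition}\label{d local}
Let $Y$ be a subset of $X^*$. A map $\Delta:A\to X$ is called
\begin{enumerate}[$(a)$]
\item a \emph{$Y$-local derivation} if it is linear and, for all $a\in A$ and $\phi\in Y$, there is $D\in\Der(A,X)$ with $\phi\Delta(a)=\phi D(a)$;
\item a \emph{$Y$-2-local derivation} if, for all $a,b\in A$ and $\phi\in Y$, there is $D\in\Der(A,X)$ with $\phi\Delta(a)=\phi D(a)$ and $\phi\Delta(b)=\phi D(b)$;
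\item an \emph{approximately $Y$-2-local derivation} if, for all $a,b\in A$ and $\phi,\psi\in Y$, there is $D\in\Der(A,X)$ with $\phi\Delta(a)=\phi D(a)$ and $\psi\Delta(b)=\psi D(b)$.
\end{enumerate}
For $Y=X^*$ we speak of \emph{weak-local}, \emph{weak-2-local} and \emph{approximately 2-local} derivations. If $Y$ is a predual of $X$, the maps in $(a)$ and $(b)$ are called \emph{weak$^*$-local} and \emph{weak$^*$-2-local} derivations.
\end{definition}

By the Hahn--Banach theorem, $\Delta$ is approximately 2-local exactly when each pair $(\Delta(a),\Delta(b))$ lies in the norm closure of $\{(D(a),D(b)):D\in\Der(A,X)\}$. Thus 2-local derivations are approximately 2-local. Duality in $\C^2$ shows that $\Delta$ is $Y$-2-local if and only if, for all $a,b\in A$, $\alpha,\beta\in\C$ and $\phi\in Y$,
\begin{equation}\label{e duality}
\phi D(\alpha a+\beta b)=0\ \text{ for all } D\in\Der(A,X)\ \Longrightarrow\ \phi\big(\alpha\Delta(a)+\beta\Delta(b)\big)=0 .
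\end{equation}
So each of $(a)$ and $(c)$ implies $(b)$.

The earlier results closest to ours are the following.
\begin{enumerate}[$\checkmark$]
\item Continuous local derivations from a von Neumann algebra into a dual bimodule are derivations (R.V. Kadison, 1990 \cite{Ka}). All local derivations from a C$^*$-algebra into a Banach bimodule are derivations (B.E. Johnson, 2001 \cite{Jo01}).
\item \emph{Bounded} weak-local derivations from a C$^*$-algebra into a Banach bimodule are derivations (E. Samei, 2005 \cite{Sa}, where they are called approximately local derivations).
\item If $X=A$ and $Y$ is the set of states, every $Y$-local derivation is a derivation. The same holds for the normal states of a von Neumann algebra (A. Ben Ali Essaleh, A.M. Peralta and M.I. Ram\'irez, 2014 \cite[Theorems 3.4 and 3.1]{EPR}).
\item 2-local derivations of a von Neumann algebra into itself are derivations (Sh. Ayupov and K. Kudaybergenov, 2015 \cite{AK}). So are weak-2-local derivations on matrix algebras (M. Niazi and A.M. Peralta \cite{NP}) and on atomic von Neumann algebras (J.C. Cabello and A.M. Peralta \cite{CP}).
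\item Weak$^*$-2-local derivations of a \emph{semifinite} von Neumann algebra into itself are derivations (Yang and Hou; see the introduction of \cite{TX}).
\item Weak-2-local derivations of an arbitrary C$^*$-algebra into itself are derivations (Y. Tian and J. Xu, 2026 \cite[Theorem 3.3]{TX}). W. Huang, J. Li and S. Li obtained the 2-local case by another method \cite[Corollary 2.8]{HLL}.
\end{enumerate}

For 2-local derivations with values in a bimodule, the results known to us concern maps from a matrix algebra $M_n(B)$, $n\geq3$, into a module of matrices, under assumptions on the Jordan derivations of $B$ \cite{AKA,HLAH}. The proofs in \cite{TX,HLL} detect the values of $\Delta$ in irreducible representations, and this is not possible for a general bimodule.

In this paper we determine which of the conditions in Definition \ref{d local} force a map to be a derivation in the generality of Johnson's theorem. Two cases are treated together:
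\begin{enumerate}
\item[(C)] $A$ is a C$^*$-algebra, $X$ is a Banach $A$-bimodule, $Y=X^*$ and $M=A^{**}$;
\item[(W)] $A=M$ is a von Neumann algebra, $X$ is a dual normal $M$-bimodule and $Y=X_*$.
\end{enumerate}
Here \emph{dual normal} means that $X=(X_*)^*$ and that both module actions are separately weak$^*$-continuous.

In Section \ref{s linear} we show that $Y$-local derivations are derivations in both cases, with no continuity assumption (Theorem \ref{t linear}). Section \ref{s additive} contains the main step towards linearity: a $Y$-2-local derivation is additive away from the diffuse abelian summand of $M$. It follows that such a map is a derivation if this summand vanishes, or if the map is continuous (Theorem \ref{t weak}).

Section \ref{s two} establishes the 2-local version of Johnson's theorem: \emph{every approximately 2-local derivation from a C$^*$-algebra into a Banach bimodule is a derivation} (Theorem \ref{t two}). We also show there that weak$^*$-2-local derivations on an arbitrary von Neumann algebra are derivations, and that pure states suffice in the theorems of \cite{EPR} and \cite{TX} on C$^*$-algebras (Theorem \ref{t self}).

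Finally, Section \ref{s sharp} shows that the second functional in Definition \ref{d local}$(c)$ cannot be dropped in general: \emph{all weak-2-local derivations from $A$ into all Banach $A$-bimodules are derivations if and only if the character space of $A$ is scattered} (Theorem \ref{t sharp}).

\smallskip
We now fix the tools. For a von Neumann algebra $M$, let $\BB(M)$ be the Banach space of bounded, separately weak$^*$-continuous bilinear forms on $M\times M$. It is a unital Banach $M$-bimodule under
$$(aVb)(x,y)=V(xa,by).$$
Every bounded bilinear form on a C$^*$-algebra $A$ has a unique extension in $\BB(A^{**})$, and the extension has the same norm \cite[\S2]{JKR}. By the normal version of the noncommutative Grothendieck inequality \cite[Proposition 2.3]{Ha}, for each $V\in\BB(M)$ there is a positive $\psi\in M_*$ such that
\begin{equation}\label{e GT}
|V(x,y)|\leq\|x\|_\psi\|y\|_\psi,\qquad\text{where }\|x\|_\psi^2=\psi(x^*x+xx^*).
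\end{equation}
Hence $(e_\lambda Ve_\lambda)(x,y)\to V(x,y)$ whenever a net of projections $e_\lambda$ tends strongly to $1$. In particular:
\begin{equation}\label{e limit}
\parbox{0.8\textwidth}{if for all $\psi\in M_*^+$ and $\varepsilon>0$ there is a projection $e\in M$ with $\psi(1-e)<\varepsilon$ and $eVe=0$, then $V=0$.}
\end{equation}

We denote by $\zc$ the largest central projection of $M$ such that $\zc M$ is abelian. The projection $\zd\leq\zc$ is obtained from $\zc$ by subtracting all the minimal projections of $\zc M$, and $\zd M$ is the \emph{diffuse abelian summand} of $M$.

A topological space is \emph{scattered} if each of its non-empty subsets has an isolated point. On a scattered compact Hausdorff space every Radon measure is atomic, while a non-scattered one maps continuously onto $[0,1]$ (see \cite{PS}).

In cases (C) and (W) we may adjoin a new unit to $A$, let it act as the identity on $X$, and put $\Delta(a+\lambda1)=\Delta(a)$. Derivations extend by the same formula. This adds one point to the character space, and in case (W) it replaces $M$ by $M\oplus\C$, over which $X$ is again dual normal. The hypotheses and conclusions of Theorems \ref{t linear}, \ref{t weak} and \ref{t two} are unaffected, so \emph{in their proofs $A$ and $X$ are assumed to be unital}.

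For $\phi\in Y$ and $m\in X$, let $j_\phi(m)\in\BB(M)$ be the form which equals $\phi(xmy)$ for $x,y\in A$. In both cases, $j_\phi:X\to\BB(M)$ is an $A$-bimodule map, $j_\phi(m)(1,1)=\phi(m)$, and
\begin{equation}\label{e inY}
\text{for all $x,y\in M$, the functional } m\mapsto j_\phi(m)(x,y)\text{ belongs to }Y.
\end{equation}
Therefore $\Delta$ is a derivation as soon as $j_\phi\Delta$ is a derivation for every $\phi\in Y$.

\section{Automatic continuity of weak-local derivations}\label{s linear}

We begin with linear maps. For bounded maps, the first assertion below is Samei's theorem \cite{Sa}.

\begin{theorem}\label{t linear}
Every weak-local derivation from a C$^*$-algebra into a Banach bimodule is a derivation, and hence is continuous. The same holds for weak$^*$-local derivations from a von Neumann algebra into a dual normal bimodule.
\end{theorem}

The proof uses a single consequence of the hypothesis, which also makes sense for non-linear maps. In all lemmas and propositions of Sections \ref{s linear}--\ref{s two} that mention $A$ and $M$, the algebra $A$ is a weak$^*$-dense C$^*$-subalgebra of a von Neumann algebra $M$ and contains its unit. A map $\Gamma$ is \emph{homogeneous} if $\Gamma(\lambda a)=\lambda\Gamma(a)$ for all $\lambda\in\C$ and all $a$.

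\begin{definition}
A map $\Gamma:A\to\BB(M)$ is \emph{corner-stable} if it is homogeneous and $p\Gamma(a)p=p\Gamma(b)p$ whenever $a,b\in A$ and $p\in M$ is a projection with $p(a-b)=(a-b)p\in\C p$.
\end{definition}

The square root argument in the next lemma appears in \cite[Proposition 3.6]{EPR}.

\begin{lemma}\label{l corner}
$(a)$ Let $D$ be a derivation from $A$ into a unital $M$-bimodule. If $c\in A$ and $p\in M$ is a projection with $pc=cp\in\C p$, then $pD(c)p=0$.

$(b)$ In cases {\rm(C)} and {\rm(W)}, if $\Delta$ is a $Y$-2-local derivation, then $j_\phi\Delta$ is corner-stable for every $\phi\in Y$.
\end{lemma}

\begin{proof}
$(a)$ As $D(1)=0$, we may suppose that $pc=cp=0$. Then $c$ is a linear combination of four elements $k^2$ with $k\in A$ positive and $pk=kp=0$. For each of them, $pD(k^2)p=pD(k)kp+pkD(k)p=0$.

$(b)$ Homogeneity follows from \eqref{e duality}. Let $a,b,p$ be as in the definition, and let $x,y\in M$. The functional $m\mapsto j_\phi(m)(xp,py)$ lies in $Y$. By $(a)$, applied to $j_\phi D$, it annihilates $D(a-b)$ for every $D\in\Der(A,X)$. So it annihilates $\Delta(a)-\Delta(b)$.
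\end{proof}

If $Z$ is an abelian von Neumann algebra, $\omega\in Z_*$ and $p\in Z$, we write $p\omega$ for the functional $v\mapsto\omega(pv)$. The following gliding hump argument will be used again in Section \ref{s two}.

\begin{lemma}\label{l hump}
Let $B$ be a C$^*$-subalgebra of an abelian von Neumann algebra $Z$ containing its unit, and let $S:B\to Z_*$ be a map.
\begin{enumerate}[$(a)$]
\item If $S$ is homogeneous and $pS(f)=pS(g)$ whenever $p\in Z$ is a projection with $p(f-g)\in\C p$, then $S=0$.
\item If $S$ is linear and $S(f)(v)=0$ whenever $fv=0$, then $S(f)(v)=S(1)(fv)$ for all $f\in B$ and $v\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Fix $f\in B$ and put $\omega=S(f)$. The formula $\nu(E)=\|1_E(f)\omega\|$ defines a finite Borel measure on $\C$ of total mass $\|\omega\|$. Comparing $f$ with $0$ on $p=1_{\{\lambda\}}(f)$, we see that $\nu$ has no atoms.

Suppose that $\nu\neq0$. Its support is then infinite, so there are pairwise disjoint open sets $U_1,U_2,\dots$ of positive measure. Put $k_n=2n/\nu(U_n)$. By regularity, there is a finite family $\mathcal{K}_n$ of disjoint non-empty compact subsets of $U_n$, each of diameter at most $2^{-n}/k_n$, whose total measure is at least $\nu(U_n)/2$. Pick a point $t_K$ in each $K\in\mathcal{K}_n$. Tietze's theorem gives a continuous function $\theta_n$ on $\C$, vanishing outside $U_n$, with $|\theta_n|\leq2^{-n}$ and $\theta_n(t)=k_n(t-t_K)$ for $t\in K\in\mathcal{K}_n$.

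Let $g=\sum_n\theta_n(f)\in B$. For $K\in\mathcal{K}_n$ and $p=1_K(f)$ we have $p(g-k_nf)\in\C p$, so $pS(g)=k_n\,p\omega$. Therefore
$$\|S(g)\|\geq\sum_{K\in\mathcal{K}_n}k_n\nu(K)\geq n$$
for every $n$, which is absurd. Hence $\omega=0$.

$(b)$ The linear map $S'(f)=S(f)-fS(1)$ satisfies the hypothesis of $(b)$, and $S'(1)=0$. If $p(f-g)=\lambda p$, then $pS'(f-g)=pS'(f-g-\lambda1)=0$. So $S'=0$ by $(a)$.
\end{proof}

We can now pass from multipliers to derivations in two steps, following the scheme of \cite{Jo01} and \cite[Theorem 2.8]{EPR}.

\begin{proposition}\label{p linear}
Every linear corner-stable map $\Gamma:A\to\BB(M)$ is a derivation.
\end{proposition}

\begin{proof}
Let $h\in A$ be self-adjoint. Let $B$ and $Z$ be the C$^*$-algebra and the von Neumann algebra generated by $1$ and $h$. Fix $x,y\in M$ and put
$$G(u,f,v)=\Gamma(f)(xu,vy)\qquad(u,v\in Z,\ f\in B).$$
Corner-stability gives $\Gamma(1)=0$. Applied to $p=1_{\{0\}}(f)$, it also gives $G(u,f,v)=0$ whenever $uf=0=fv$.

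First fix $u\in Z$ and $g\in B$ with $ug=0$. Lemma \ref{l hump}$(b)$ applies to $S(f)(v)=G(u,gf,v)$ and yields $G(u,gf,v)=G(u,g,fv)$. Next fix $f\in B$ and $v\in Z$. By what we have just proved, the same lemma applies to $S(g)(u)=G(u,gf,v)-G(u,g,fv)$. As $\Gamma(1)=0$, it yields
$$G(u,gf,v)-G(u,g,fv)=G(ug,f,v)\qquad(u\in Z,\ g\in B).$$
Taking $u=v=1$, we find that $\Gamma|_B$ is a derivation. By \cite{Ri} it is bounded.

A linear map from a C$^*$-algebra into a Banach space is bounded if it is bounded on the C$^*$-subalgebra generated by each self-adjoint element \cite{Cu}. So $\Gamma$ is bounded. Polarizing the identity $\Gamma(h^2)=\Gamma(h)h+h\Gamma(h)$ shows that $\Gamma$ is a Jordan derivation. Finally, bounded Jordan derivations from a C$^*$-algebra into a Banach bimodule are derivations \cite[Theorem 6.3]{Jo96}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t linear}]
A $Y$-local derivation $\Delta$ is $Y$-2-local by \eqref{e duality}. By Lemma \ref{l corner}$(b)$ and Proposition \ref{p linear}, each $j_\phi\Delta$ is a derivation.
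\end{proof}

\section{Automatic linearity of weak-2-local derivations}\label{s additive}

From now on linearity is no longer assumed. The aim of this section is the following result.

\begin{theorem}\label{t weak}
In case {\rm(C)} or {\rm(W)}, let $\Delta:A\to X$ be a $Y$-2-local derivation. Then $\Delta$ is a derivation under each of the following hypotheses:
\begin{enumerate}[$(a)$]
\item we are in case {\rm(C)} and the character space of $A$ is scattered (possibly empty);
\item we are in case {\rm(W)} and the diffuse abelian summand of $M$ is zero;
\item $\phi\Delta$ is norm continuous for every $\phi\in Y$.
\end{enumerate}
\end{theorem}

We shall work with matrix units of $M$, although $\Delta$ is only defined on $A$ and cannot be extended by continuity. Tian and Xu \cite{TX} overcome this obstacle in irreducible representations by means of Kadison's transitivity theorem. Our substitute is a variant of the noncommutative Lusin theorem \cite[Theorem II.4.15]{Ta}, in which the large projection commutes with a given finite-dimensional algebra. Its proof adapts the classical one.

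\begin{lemma}\label{l Lusin}
Let $N$ be a finite-dimensional $^*$-subalgebra of $M$, let $\VV$ be a finite-dimensional subspace of $M$, and let $\psi\in M_*^+$ and $\varepsilon>0$. There is a projection $e\in N'\cap M$ with $\psi(1-e)<\varepsilon$ such that, for each $m\in\VV$, some $\tilde m\in A$ satisfies $\tilde me=me$ and $e\tilde m=em$.
\end{lemma}

\begin{proof}
Choose a finite group $G$ of unitaries spanning $N+\C1$, and put $\mathcal{E}(x)=|G|^{-1}\sum_{u\in G}uxu^*$. This is a normal conditional expectation onto $N'\cap M$, and $x\leq|G|\mathcal{E}(x)$ for $x\geq0$.

We claim that, given a self-adjoint $r\in M$, a projection $f\in N'\cap M$ and $\delta,\eta>0$, there are a self-adjoint $c\in A$ and a projection $f'\leq f$ in $N'\cap M$ with
\begin{equation}\label{e step}
\|c\|\leq2\|rf\|,\qquad\|(r-c)f'\|\leq\delta,\qquad\psi(f-f')<\eta .
\end{equation}
Indeed, $r'=fr+(1-f)rf$ is self-adjoint, $r'f=rf$ and $\|r'\|\leq2\|rf\|$. Put $\kappa=\delta^2/|G|$. By Kaplansky's density theorem there is a self-adjoint $c\in A$ with $\|c\|\leq\|r'\|$ such that $t=\mathcal{E}(f(r'-c)^2f)$ satisfies $\psi(t)<\eta\kappa$. Note that $t=ftf$, and let $f'=f\,1_{[0,\kappa]}(t)$. Then $f-f'\leq t/\kappa$ and
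$$\|(r-c)f'\|^2=\|f'(r'-c)^2f'\|\leq|G|\,\|f'tf'\|\leq\delta^2.$$
This proves the claim.

Let $m\in M$ be self-adjoint, let $f_0\in N'\cap M$ be a projection and let $\varepsilon'>0$. Apply the claim successively with $r=m-c_1-\dots-c_{k-1}$, $f=f_{k-1}$, $\delta=2^{-k}$ and $\eta=2^{-k}\varepsilon'$, obtaining $c_k$ and $f_k$. Since $\|c_{k+1}\|\leq2^{1-k}$, the series $\tilde m=\sum_kc_k$ converges in $A$. The projection $e=\inf_kf_k\leq f_0$ satisfies $\psi(f_0-e)<\varepsilon'$ and $(m-\tilde m)e=0$. Taking adjoints gives $e(m-\tilde m)=0$.

Finally, repeat this construction, with decreasing projections and a small enough $\varepsilon'$, for finitely many self-adjoint elements whose span contains $\VV$.
\end{proof}

Additivity will come from the method of finite differences, which is classical in the theory of functional equations (see \cite{Sz}). We show that a map is a polynomial, and then use homogeneity.

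\begin{lemma}\label{l poly}
Let $\VV$ and $E$ be complex vector spaces with $\dim E<\infty$. Let $(S_q)$ be a family of subspaces of $\VV$ and $(R_q)$ a family of linear operators on $E$. Suppose that, for every non-zero $T\in E$, the subspaces $S_q$ with $R_qT\neq0$ span $\VV$. If $F:\VV\to E$ is homogeneous and
\begin{equation}\label{e invariance}
R_qF(m+s)=R_qF(m)\qquad\text{for all $q$, $m\in\VV$ and $s\in S_q$},
\end{equation}
then $F$ is linear.
\end{lemma}

\begin{proof}
Write $\partial_vH(m)=H(m+v)-H(m)$. These operators commute and preserve \eqref{e invariance}. We prove by induction on $d$ that, if $H:\VV\to E$ satisfies \eqref{e invariance} and takes its values in a subspace $E_0$ of dimension at most $d$, then $\partial_{v_1}\cdots\partial_{v_d}H=0$ for all $v_1,\dots,v_d\in\VV$.

This is trivial if $E_0=0$. Otherwise choose a non-zero $T\in E_0$. If $R_qT\neq0$ and $s\in S_q$, then $\partial_sH$ takes its values in $E_0\cap\ker R_q$, which has dimension at most $d-1$. By induction, $\partial_{v_2}\cdots\partial_{v_d}H$ is invariant under translation by $s$. Such vectors $s$ generate the additive group $\VV$, so this map is constant. The induction is complete.

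Now let $d=\dim E$ and $a,b\in\VV$. For integers $k,l\geq0$, Newton's formula gives
$$F(ka+lb)=\sum_{i+j<d}\binom{k}{i}\binom{l}{j}\,\partial_a^i\partial_b^jF(0).$$
The right-hand side is a polynomial $Q(k,l)$ with $Q(tk,tl)=tQ(k,l)$ for all integers $t,k,l\geq0$. So $Q$ is linear, and $F(a+b)=F(a)+F(b)$.
\end{proof}

For a corner-stable map $\Gamma$ and $a,b\in A$ we put
$$W_{a,b}=\Gamma(a+b)-\Gamma(a)-\Gamma(b)\in\BB(M).$$
A non-zero central projection $z\in M$ is \emph{of matrix type} if $zM$ contains a unital $^*$-subalgebra isomorphic to $M_n(\C)$ for some $n\geq2$. It is \emph{adapted} to $(a,b)$ if it is of matrix type or if $za,zb\in\C z$. By the type decomposition and the halving lemma \cite[\S V.1]{Ta}, $1-\zc$ is an orthogonal sum of central projections of matrix type. The projection $\zc-\zd$ is an orthogonal sum of central projections $z$ with $zM=\C z$.

\begin{proposition}\label{p additive}
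Let $\Gamma:A\to\BB(M)$ be corner-stable and let $a,b\in A$. If $g$ is an orthogonal sum of central projections adapted to $(a,b)$, then $gW_{a,b}\,g=0$. In particular,
$$(1-\zd)W_{a,b}(1-\zd)=0 .$$
\end{proposition}

\begin{proof}
By separate weak$^*$-continuity it is enough to prove that $z_1W_{a,b}z_2=0$ when $z_1,z_2$ are adapted and either equal or orthogonal. Put $z=z_1\vee z_2$. If $z_i$ is of matrix type, let $N_i\subseteq z_iM$ be a unital copy of some $M_n(\C)$ with $n\geq2$. Otherwise let $N_i=\C z_i$. If $z_1=z_2$, take $N_1=N_2$.

Let $\VV_i$ be the $N_i$-bimodule generated by $z_i,z_ia,z_ib$ in $z_iM$. It is finite-dimensional, and it equals $\C z_i$ if $z_i$ is not of matrix type. Put $N=N_1+N_2$ and $\VV=\VV_1+\VV_2$.

Given $\psi\in M_*^+$ and $\varepsilon>0$, take $e_0$ from Lemma \ref{l Lusin} and put $e=e_0z$. By a \emph{lift} of $m\in\VV$ we mean any $\tilde m\in A$ with $\tilde me=me$ and $e\tilde m=em$. Every $m\in\VV$ has a lift, and $a$, $b$, $a+b$ are lifts of $za$, $zb$, $z(a+b)$.

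Fix $x,y\in M$. Let $E$ be the space of bilinear forms on $N_1\times N_2$, and define $F:\VV\to E$ by
$$F(m)(u,v)=\Gamma(\tilde m)(xue,evy)\qquad(u\in N_1,\ v\in N_2).$$
Corner-stability at the projection $e$ shows that $F(m)$ does not depend on the lift. Hence $F$ is homogeneous. For each projection $q\in N$ put
$$S_q=q\VV q+\C z,\qquad(R_qT)(u,v)=T\big(u(z-q),(z-q)v\big).$$
Let $s\in S_q$ and let $p=(z-q)e$, which is a projection because $e$ commutes with $N$. Then $p\tilde s=\tilde sp\in\C p$, and $\tilde m+\tilde s$ is a lift of $m+s$. Since $R_qF(m)(u,v)=(p\Gamma(\tilde m)p)(xu,vy)$, condition \eqref{e invariance} holds.

We claim that $F$ is linear. Suppose first that neither $z_1$ nor $z_2$ is of matrix type. Taking $q=0$ shows that $F$ is invariant under translation by $\C z$. So $F$ factors through a homogeneous map on $\VV/\C z$. This space has dimension at most one, so $F$ is linear.

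Suppose now that at least one $z_i$ is of matrix type. We check the hypothesis of Lemma \ref{l poly}. Let $0\neq T\in E$, and let $L$ be the span of those $S_q$ with $R_qT\neq0$. Taking $q=0$ gives $z\in L$. Let $z_i$ be of matrix type, identify $N_i$ with $M_n(\C)$, and consider the relatively open set
$$U=\{q:\ q\text{ is a minimal projection of }N_i\text{ and }R_qT\neq0\}.$$
This set is non-empty, as we now verify.

If $z_1\perp z_2$ and $q_1,\dots,q_n$ are minimal projections with sum $z_i$, then $\sum_kR_{q_k}T=(n-1)T\neq0$. Suppose that $z_1=z_2$ and that $U$ is empty. Every minimal projection $p$ of $N_i$ is orthogonal to another one, so $T(up,pv)=0$ for all $u,v\in N_i$. This means that $T(\eta\xi^*,\xi\zeta^*)=0$ for all column vectors $\xi,\eta,\zeta\in\C^n$. Polarization in $\xi$ gives $T=0$, a contradiction.

A quadratic form $\xi\mapsto\xi^*w\xi$ that vanishes on a non-empty open subset of $\C^n$ vanishes identically. Hence $U$ spans $N_i$. If $(e_{jk})$ are matrix units of $N_i$ and $m\in\VV_i$, then
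$$m=\sum_{j,k}e_{jk}m_{jk},\qquad\text{where } m_{jk}=\sum_le_{lj}me_{kl}\in\VV_i\cap N_i'.$$
So $\VV_i$ is spanned by the elements $qw=qwq\in S_q$ with $q\in U$ and $w\in\VV_i\cap N_i'$. Thus $\VV_i\subseteq L$. If the other projection $z_j$ is not of matrix type, then $\VV_j=\C(z-z_i)\subseteq L$ as well. Therefore $L=\VV$, and Lemma \ref{l poly} proves the claim.

Evaluating $F(za+zb)=F(za)+F(zb)$ at $(z_1,z_2)$ gives
$$W_{a,b}(xz_1e_0,e_0z_2y)=0.$$
The projection $e_0$ does not depend on $x$ and $y$, so $e_0(z_1W_{a,b}z_2)e_0=0$. Now apply \eqref{e limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t weak}]
Let $\phi\in Y$ and $\Gamma=j_\phi\Delta$. By Lemma \ref{l corner}$(b)$ and Proposition \ref{p linear}, we only have to show that $W_{a,b}=0$ for all $a,b\in A$.

Under $(a)$ we have $\zc M\cong C(K)^{**}$, where $K$ is the character space of $A$. Every Radon measure on $K$ is atomic, so $\zc M\cong\ell_\infty(K)$ and $\zd=0$. Under $(b)$, $\zd=0$ by assumption. In both cases Proposition \ref{p additive} applies directly.

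Assume $(c)$. Write $a=h_1+ih_2$ and $b=h_3+ih_4$ with each $h_j$ self-adjoint. Let $\psi\in M_*^+$ and $\varepsilon>0$, and consider the measure $\nu(E)=\sum_j\psi(1_E(h_j))$ on $\mathbb{R}$. Partition an interval containing the four spectra into short intervals whose endpoints are not atoms of $\nu$, and shrink these intervals slightly. In this way we obtain continuous functions $\theta_k:\mathbb{R}\to\mathbb{R}$ and sets $F_k$ such that:
\begin{itemize}
\item $\theta_k(t)\to t$ uniformly on the four spectra;
\item $F_k$ is a finite union of disjoint closed intervals, on each of which $\theta_k$ is constant;
\item $\nu(\mathbb{R}\setminus F_k)<2^{-k}\varepsilon$.
\end{itemize}
Put $a_k=\theta_k(h_1)+i\theta_k(h_2)$, $b_k=\theta_k(h_3)+i\theta_k(h_4)$ and
$$g=1-\zc+\bigwedge_{j,k}\zc1_{F_k}(h_j).$$
Then $g$ is central and $\psi(1-g)<\varepsilon$. For each $k$, the projection $g\zc$ is a finite orthogonal sum of central projections on which $a_k$ and $b_k$ are scalar. Proposition \ref{p additive} therefore gives $gW_{a_k,b_k}g=0$.

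By \eqref{e inY} and $(c)$, the forms $W_{a_k,b_k}$ converge pointwise to $W_{a,b}$. So $gW_{a,b}\,g=0$, and \eqref{e limit} completes the proof.
\end{proof}

\section{2-local derivations}\label{s two}

With two functionals at our disposal, no restriction on the algebra, the module or the map is needed.

\begin{theorem}\label{t two}
In cases {\rm(C)} and {\rm(W)}, every approximately $Y$-2-local derivation is a derivation. In particular, every 2-local derivation from a C$^*$-algebra into a Banach bimodule is a derivation.
\end{theorem}

After Proposition \ref{p additive}, it remains to treat the three corners of $W_{a,b}$ which involve $\zc$. We start with the abelian one.

\begin{lemma}\label{l central}
Let $\Gamma:A\to\BB(M)$ be corner-stable, let $a,b\in A$ and put $W_0=\zc W_{a,b}\zc$. If $cW_0=W_0c$ for every $c\in A$, then $W_0=0$.
\end{lemma}

\begin{proof}
Put $Z=\zc M$, and let $\mathfrak{m}$ be an invariant mean on the abelian group of unitaries of $Z$. For $V\in\BB(M)$ define
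$$(PV)(x)=\mathfrak{m}\big(u\mapsto V(xu,u^*)\big)\qquad(x\in Z).$$
By \eqref{e GT}, $|(PV)(x)|\leq\|x\|_\psi\|\zc\|_\psi$ for some $\psi\in M_*^+$. Hence $PV\in Z_*$.

Invariance of $\mathfrak{m}$ gives $P(Vc)=P(cV)=c\,PV$ for every unitary $c$ of $Z$, and so for every $c\in Z$. In particular $P(pVp)=p\,PV$ for every projection $p\in Z$. Corner-stability now shows that $S(\zc c)=P\Gamma(c)$, $c\in A$, is a well-defined map $\zc A\to Z_*$ which satisfies the hypothesis of Lemma \ref{l hump}$(a)$. Thus $P\Gamma=0$, and $PW_0=PW_{a,b}=0$.

By weak$^*$-density, $W_0(xc,y)=W_0(x,cy)$ for all $x,y,c\in M$. For $x,y\in Z$ we obtain
$$W_0(x,y)=W_0(xy,\zc)=(PW_0)(xy)=0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t two}]
Let $\Delta$ be approximately $Y$-2-local, let $\phi\in Y$ and put $\Gamma=j_\phi\Delta$. This map is corner-stable. Fix $a,b\in A$, and write $W=W_{a,b}$ and $z=\zc$. By Proposition \ref{p linear} it suffices to prove that $W=0$. Proposition \ref{p additive} already gives $(1-z)W(1-z)=0$.

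For $D\in\Der(A,X)$ put $D_\phi=j_\phi D$. We shall use the following principle. Let $c,k\in A$, and suppose that an identity
$$\sum_ix_iD_\phi(c)y_i=\sum_jx_j'D_\phi(k)y_j',$$
with finitely many fixed coefficients in $M$, holds for every $D$. Then it also holds with $\Gamma$ in place of $D_\phi$. Indeed, by \eqref{e inY}, the two sides evaluated at a point of $M\times M$ have the form $\phi_1D(c)$ and $\phi_2D(k)$ with $\phi_1,\phi_2\in Y$.

Let $J=\{k\in A:zk=0\}$. This closed ideal contains all commutators of $A$. Its weak$^*$-closure is $wM$ for a central projection $w\leq1-z$. Since $(1-w)M$ is abelian, $w=1-z$.

\smallskip
\emph{The corner $zWz$.} For $c,k\in A$ we have $ck-kc\in J$, so $zD_\phi(ck-kc)z=0$ by Lemma \ref{l corner}$(a)$. Expanding by the Leibniz rule and using the principle above, we get
$$k\,z\Gamma(c)z-z\Gamma(c)z\,k=c\,z\Gamma(k)z-z\Gamma(k)z\,c .$$
The right-hand side is additive in $c$. Hence $zWz$ commutes with every $k\in A$, and $zWz=0$ by Lemma \ref{l central}.

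\smallskip
\emph{The mixed corners.} Let $d\in J$. By Cohen's factorization theorem, applied to the left $J$-module $J^3$, there are $k,d_0,d_a,d_b\in J$ with
$$d=kd_0,\qquad ad=kd_a,\qquad bd=kd_b .$$
Put $d_{a+b}=d_a+d_b$. For $c\in\{a,b,a+b\}$ we have $ckd_0=kd_c$. Apply $D_\phi$ to this equality and multiply on the left by $z$. As $zk=zck=0$, the result is
$$zD_\phi(c)d=zD_\phi(k)d_c-zcD_\phi(k)d_0.$$
By the principle above,
$$z\Gamma(c)d=z\Gamma(k)d_c-zc\,\Gamma(k)d_0\qquad(c\in\{a,b,a+b\}).$$
The same $k$ and $d_0$ occur for all three values of $c$, so $zWd=0$. Since $J$ is weak$^*$-dense in $(1-z)M$, it follows that $zW(1-z)=0$. Factorizing on the other side gives $(1-z)Wz=0$.
\end{proof}

For maps of an algebra into itself one functional is always enough, and it may be taken from a small set. Part $(a)$ below contains \cite[Theorem 3.4]{EPR} and is a slight refinement of \cite[Theorem 3.3]{TX}. Part $(b)$ removes linearity from \cite[Theorem 3.1]{EPR} and semifiniteness from the theorem of Yang and Hou.

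\begin{theorem}\label{t self}
A $Y$-2-local derivation $\Delta:A\to A$ is a derivation in each of the following cases:
\begin{enumerate}[$(a)$]
\item $A$ is a C$^*$-algebra and $Y$ is its set of pure states;
\item $A$ is a von Neumann algebra and $Y$ is its set of normal states.
\end{enumerate}
In particular, every weak$^*$-2-local derivation on a von Neumann algebra is a derivation.
\end{theorem}

\begin{proof}
In case $(b)$ let $M=A$. In case $(a)$ let $M=\bigoplus_\pi B(H_\pi)$, where $\pi$ runs over representatives of the classes of irreducible representations of $A$. Then $A$ embeds in $M$ as a weak$^*$-dense subalgebra. If $A$ has no unit, we adjoin the unit of $M$ and put $\Delta(a+\lambda1)=\Delta(a)$.

Since $Y$ separates points, $\Delta$ is homogeneous. Let $p\in M$ be a projection with $p(a-b)=(a-b)p\in\C p$. By Lemma \ref{l corner}$(a)$, $pD(a-b)p=0$ for every derivation $D$ of $A$. In case $(a)$ we test against the pure states given by unit vectors of the spaces $pH_\pi$. In case $(b)$ we test against the normal states supported by $p$. These states separate the points of $pMp$, so $p\Delta(a)p=p\Delta(b)p$.

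Consequently, for each $\phi\in M_*$, the formula $\Gamma(c)(x,y)=\phi(x\Delta(c)y)$ defines a corner-stable map. Here $W_{a,b}(x,y)=\phi(xwy)$, where $w=\Delta(a+b)-\Delta(a)-\Delta(b)\in M$. As $\zc M$ lies in the centre of $M$, the two mixed corners of $W_{a,b}$ vanish, and $\zc W_{a,b}\zc$ commutes with $A$. Lemma \ref{l central} and Proposition \ref{p additive} give $W_{a,b}=0$. By Proposition \ref{p linear}, $\Gamma$ is a derivation. Since $\phi$ is arbitrary, so is $\Delta$.
\end{proof}

\section{Non-linear weak-2-local derivations}\label{s sharp}

We conclude by showing that hypotheses $(a)$ and $(b)$ of Theorem \ref{t weak} are necessary.

\begin{theorem}\label{t sharp}
$(a)$ Let $A$ be a C$^*$-algebra. Every weak-2-local derivation from $A$ into every Banach $A$-bimodule is a derivation if and only if the character space of $A$ is scattered.

$(b)$ Let $M$ be a von Neumann algebra. Every weak$^*$-2-local derivation from $M$ into every dual normal $M$-bimodule is a derivation if and only if the diffuse abelian summand of $M$ is zero.
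\end{theorem}

One construction serves for both parts.

\begin{proposition}\label{p example}
Let $(\Omega,\mu)$ be a probability space and let $a\mapsto\hat a$ be a $^*$-homomorphism from a C$^*$-algebra $A$ into $L^\infty(\mu)$. Suppose that there is $h\in A$ such that every level set of $\hat h$ is null. Give $X=L^2(\mu\times\mu)$ the actions
$$(am)(s,t)=\hat a(s)m(s,t),\qquad(ma)(s,t)=m(s,t)\hat a(t).$$
Then there is a non-additive weak-2-local derivation $\Delta:A\to X$ with $\|\Delta(a)\|\leq2\|a\|$ for all $a\in A$.
\end{proposition}

\begin{proof}
All sets are taken modulo null sets. For $a\in A$ and $\alpha,\beta\in\C$ put
$$L(a;\alpha,\beta)=\{s\in\Omega:\hat a(s)=\alpha+\beta\hat h(s)\}.$$
For fixed $a$, two of these sets with different parameters intersect inside a level set of $\hat h$. So only countably many of them have positive measure. Let $\Omega_a$ be the union of those, and define
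$$\Delta(a)(s,t)=1_{\Omega_a}(s)\big(\hat a(s)-\hat a(t)\big).$$
The norm estimate is clear. Since $\Omega_{\lambda a}=\Omega_a$ for $\lambda\neq0$, the map $\Delta$ is homogeneous.

We have $\Omega_h=\Omega$. On the other hand $\Omega_{h^2}$ and $\Omega_{h+h^2}$ are null, because a quadratic equation has at most two roots. Thus $\Delta(h+h^2)=\Delta(h^2)=0$ and $\Delta(h)\neq0$, so $\Delta$ is not additive.

Let $a,b\in A$ and $c=a-b$. On a level set $L=\{\hat c=\lambda\}$ we have
$$L\cap L(a;\alpha,\beta)=L\cap L(b;\alpha-\lambda,\beta),$$
and hence $L\cap\Omega_a=L\cap\Omega_b$. It follows that $\Delta(a)=\Delta(b)$ almost everywhere on $L\times L$. By Fubini's theorem, the set $Q=\{(s,t):\hat c(s)=\hat c(t)\}$ is the union of the countably many squares $L\times L$ with $\mu(L)>0$. So $\Delta(a)-\Delta(b)$ vanishes almost everywhere on $Q$.

The functions in $X$ which vanish on $Q$ form the closure of the range of multiplication by $\hat c(s)-\hat c(t)$, that is, the closure of $\{cm-mc:m\in X\}$. Therefore $\Delta(a)-\Delta(b)$ lies in the norm closure of $\{D(a-b):D\in\Der(A,X)\}$. Replacing $a,b$ by $\alpha a,-\beta b$ and using homogeneity, we obtain \eqref{e duality} for every $\phi\in X^*$.
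\end{proof}

\begin{proof}[Proof of Theorem \ref{t sharp}]
The conditions are sufficient by Theorem \ref{t weak}.

$(a)$ Suppose that the character space of $A$ is not scattered. Then neither is the compact character space $K$ of the algebra $A^+$ obtained by adjoining a unit. So there is a continuous surjection $f:K\to[0,1]$. By the Hahn--Banach theorem, some Radon probability measure $\mu$ on $K$ is carried by $f$ to Lebesgue measure. The Gelfand map $A^+\to C(K)$ is onto, so there is $h\in A$ such that $\hat h-f$ is constant. All level sets of $\hat h$ are $\mu$-null, and Proposition \ref{p example} applies.

$(b)$ If $\zd\neq0$, then $M$ has a direct summand $L^\infty(\mu)$ with $\mu$ a non-atomic probability measure. This summand contains a function which is uniformly distributed on $[0,1]$. Apply Proposition \ref{p example} to the projection of $M$ onto $L^\infty(\mu)$. The resulting module $X$ is dual normal. It is a Hilbert space, so its weak and weak$^*$ topologies agree.
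\end{proof}

\begin{remark}
Take $A=C[0,1]$ acting on $H=L^2[0,1]$, and $h(t)=t$. The module in Proposition \ref{p example} is the Hilbert--Schmidt class, and its inclusion in $B(H)$ is a continuous bimodule map. We thus obtain a non-linear weak-2-local derivation from $C[0,1]$ into $B(H)$. So the theorem of Tian and Xu does not extend to maps from a C$^*$-algebra into a larger C$^*$-algebra, although by Theorem \ref{t two} its 2-local version does. The same example shows that continuity in Theorem \ref{t weak}$(c)$ cannot be replaced by an estimate $\|\Delta(a)\|\leq C\|a\|$.
\end{remark}

\end{document}
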